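\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}[definition]{Condition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Xm}{X^0_{\min}}
\newcommand{\Zm}{Z_{\min}}

\title{Flattening stabilisers of graded unipotent groups by one blow-up}
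\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
Consider a linear action of a graded unipotent group $\hat U=U\rtimes\mathbb G_m$ on a projective scheme $X$ over an algebraically closed field of any characteristic. The $\hat U$-theorem gives a projective geometric quotient when the $U$-stabilisers form a flat family over the open attracting set $\Xm$. We prove that, if $X$ is a variety, one equivariant blow-up always achieves this, with no hypothesis on stabilisers. This removes the Weak Unipotent Upstairs condition and the restriction to characteristic zero from Qiao's blow-up theorem. For an arbitrary projective scheme we determine exactly when such a blow-up exists. We also find the largest open subset of $\Xm$ that can lie off the centre and become stable, and our blow-up attains it.
\end{abstract}

\tableofcontents

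\section{Introduction}

Throughout, $\Bbbk$ is an algebraically closed field, of any characteristic unless we say otherwise. We fix a smooth connected unipotent group $U$ and an action $\lambda$ of $\mathbb G_m$ on $U$ by automorphisms with positive weights on $\fu:=\mathrm{Lie}(U)$, and we put $\hat U:=U\rtimes_\lambda\mathbb G_m$. Suppose that $\hat U$ acts on a projective scheme $X$ and on an ample line bundle $L$, written $\hat U\curvearrowright(X,L)$. The sections of maximal $\lambda$-weight are non-vanishing on an open subscheme $\Xm$, which $\lambda$ contracts onto its fixed point subscheme $\Zm$.

The $\hat U$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK18,BDHK16} gives a projective geometric quotient of $\Xm\setminus U\Zm$ in characteristic zero when $U$ acts freely on $\Xm$. Qiao \cite{Qia22a} proved it for non-reduced schemes under the condition CDRS (``constant dimension of relative stabilisers''), and a relative version is given in \cite{HHJ26}. By work of Modin \cite{Mod25} and Cooper--Modin \cite{CM26}, it is enough, in any characteristic, that the stabiliser group scheme of $U$ be flat over $\Xm$. These theorems are used to construct moduli of unstable objects \cite{Jac21,HJ21,Qia22b,CM26}.

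Flatness often fails, and one wants to restore it by blowing up. A general procedure in characteristic zero was proposed in \cite{BDHK16}, but the proof that it works has a gap, as recorded in \cite{CM26}. The blow-up theorems in \cite{HJ21,Qia22a,Qia22b} assume characteristic zero and a \emph{Weak Unipotent Upstairs} condition (WUU). For a variety, the condition in \cite{Qia22a} asks that the generic stabiliser dimensions of $X$ be attained at some point of $\Zm$. It fails already for $\mathbb G_a$ acting on binary quadratic forms. Cooper and Modin expect that forthcoming work of Rydh can be used to flatten stabilisers in the setting of stacks \cite{CM26}. We do not know of a proof of a blow-up theorem without WUU.

In Section \ref{sec:git} we filter the functions on $\Xm$ by their degree along $U$-orbits, and call the leading terms \emph{symbols}. The \emph{graded stable locus} $X^{\gs}\subseteq\Xm$ is the set of points where the symbols of each order span a subbundle. It turns out to be open, and it is dense whenever $\Xm$ is generically reduced. Theorem \ref{thm:criterion} is a criterion for flatness of stabilisers in terms of symbols.

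In Section \ref{sec:blowup} we use minors of symbols to define a centre, supported in the closure of $U\Zm$, which depends only on an integer $d\geq0$. The main result is Theorem \ref{thm:main}. With its corollaries it gives the following.
\begin{itemize}
\item For \emph{every} linear $\hat U$-action on a projective variety, one blow-up makes the stabilisers flat, and in characteristic zero it gives CDRS. The blow-up is equivariant for any group $U\rtimes R$ acting linearly on $X$ with $\lambda$ central in $R$.
\item For a projective scheme, such a blow-up exists if and only if $X^{\gs}\neq\emptyset$. In characteristic zero this means that CDRS holds on some non-empty open subset of $\Xm$, which need not meet $\Zm$.
\item For sufficiently divisible $d$, the stable locus of the blow-up, with the exceptional divisor removed, is exactly $X^{\gs}\setminus U\Zm$, provided this set is non-empty. No equivariant blow-up with flat stabilisers retains more of $\Xm$.
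\item For a smooth variety in characteristic zero, one can use a sequence of blow-ups with smooth centres instead.
\end{itemize}
The situation treated in \cite{Qia22a} falls under the case $d=0$.

Two devices come from \cite{Qia22a}: the centre is a scheme theoretic $U$-sweep, and elements of its ideal are produced by Cramer's rule. The new point is to use minors of symbols in place of Fitting ideals of the infinitesimal action, which do not suffice without WUU (Section \ref{sec:examples}). For $U=\mathbb G_a$ in characteristic zero, our filtration and symbols are the degree modules and image ideals of a locally nilpotent derivation \cite{Fre17}. The locus $X^{\gs}$ is a relative of the stable loci of \cite{GP93,DK07}; see Proposition \ref{prop:char0}.

\section{Geometric Invariant Theory with flat stabilisers}\label{sec:git}

A function $f$ has \emph{degree} $n$ if $f(\lambda(t)y)=t^nf(y)$. This is weight $-n$ in \cite{Qia22a}. Put $P:=\cO(U)$, with comultiplication $\Delta$. The filtration of $P$ by powers of the ideal of the identity is separated and has quotients $\Sym^j\fu^*$. Hence $P=\bigoplus_{n\geq0}P_n$ with $P_0=\Bbbk$ and $\dim P_n<\infty$.

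A \emph{$U$-algebra} is a finitely generated commutative $\Bbbk$-algebra $B$ with an action of $U$ on $\Spec B$. The co-action is $\rho:B\to P\otimes B$, where $\rho(f)(u,y)=f(uy)$. A \emph{graded $U$-algebra} is a $U$-algebra $A$ for which the action extends to $\hat U$ and $A=\bigoplus_{n\geq0}A_n$. Then
\begin{equation}\label{eq:graded}
\rho(A_m)\subseteq\bigoplus_{j=0}^mP_j\otimes A_{m-j},
\end{equation}
so $A_0\subseteq A^U$. We write $Z:=\Spec A_0=\mathbb V(A_{>0})$.

To \emph{shrink} around a closed point $z\in Z$ is to invert an element of $A_0$ not vanishing at $z$. Let $A'$ be a non-negatively graded $A$-algebra with $A'_0=A_0$, such as $A$ or $P\otimes A$. A $\lambda$-invariant closed subset of $\Spec A'$ which misses $z$ becomes empty after shrinking, because its ideal has an element of degree zero not vanishing at $z$. We use this repeatedly.

\subsection{Symbols and stabilisers}

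\subsubsection{Symbols}

\begin{definition}
For a $U$-algebra $B$, put $F_nB:=\rho^{-1}(P_{\leq n}\otimes B)$. The \emph{symbol} $\sigma_n(f)$ of $f\in F_nB$ is the component of $\rho(f)$ in $P_n\otimes B$. Put $M_n(B):=\sigma_n(F_nB)$.
\end{definition}

The $F_nB$ are $B^U$-modules with union $B$, and $F_0B=B^U$. The map $\sigma_n$ is $B^U$-linear with kernel $F_{n-1}B$. For $f\in F_mB$ and $g\in F_nB$ we have $\sigma_{m+n}(fg)=\sigma_m(f)\sigma_n(g)$. Since localisation is exact,
\begin{equation}\label{eq:local}
M_n(B_a)=M_n(B)_a\qquad\text{for }a\in B^U.
\end{equation}
For a graded $U$-algebra $A$, the subspace $F_nA$ is graded and contains $A_n$.

\begin{lemma}\label{lem:symbols}
We have $M_n(B)\subseteq P_n\otimes B^U$ and $(\Delta\otimes1)M_n(B)\subseteq\bigoplus_jP_j\otimes M_{n-j}(B)$.
\end{lemma}
\begin{proof}
Take $f\in F_nB$ and write $\rho(f)=\sum p_\alpha\otimes f_\alpha$ in a homogeneous basis of $P$. Coassociativity gives $\sum\Delta(p_\alpha)\otimes f_\alpha=\sum p_\alpha\otimes\rho(f_\alpha)$. The left side has degree at most $n$ in $P\otimes P$, so $f_\alpha\in F_{n-\deg p_\alpha}B$. In particular $f_\alpha$ is invariant when $\deg p_\alpha=n$. The terms of degree $n$ give $(\Delta\otimes1)\sigma_n(f)=\sum p_\alpha\otimes\sigma_{n-\deg p_\alpha}(f_\alpha)$.
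\end{proof}

Let $I_h(M_n)\subseteq B^U$ be the ideal generated by the minors
\begin{equation}\label{eq:minor}
\mu=\det\big(\langle\ell_\alpha,\sigma_n(g_\beta)\rangle\big)_{1\leq\alpha,\beta\leq h},\qquad \ell_\alpha\in P_n^*,\quad g_\beta\in F_nB.
\end{equation}
The empty determinant is $1$.

\begin{lemma}\label{lem:cramer}
Let $c_\gamma$ be the determinant \eqref{eq:minor} with its $\gamma$th row replaced by $(g_1,\dots,g_h)$. Then $c_\gamma\in F_nB$, and:
\begin{itemize}
\item[(1)] $\sigma_n(c_\gamma)\in P_n\otimes I_h(M_n)$ and $\langle\ell_\alpha,\sigma_n(c_\gamma)\rangle=\delta_{\alpha\gamma}\mu$;
\item[(2)] for $f\in F_nB$, the symbol of $\mu f-\sum_\gamma\langle\ell_\gamma,\sigma_n(f)\rangle c_\gamma$ lies in $P_n\otimes I_{h+1}(M_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
The entries outside the $\gamma$th row are invariant by Lemma \ref{lem:symbols}. So $c_\gamma\in F_nB$, and $\langle\ell,\sigma_n(c_\gamma)\rangle$ is \eqref{eq:minor} with $\ell_\gamma$ replaced by $\ell$. This gives (1). Pairing the symbol in (2) with $\ell$ gives the expansion along the last column of the minor formed from $\ell_1,\dots,\ell_h,\ell$ and $g_1,\dots,g_h,f$.
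\end{proof}

\subsubsection{Graded stable points}

A \emph{type} is a finite multiset $e=\{e_1,\dots,e_r\}$ of positive integers, with $\max\emptyset:=0$. Define $h_e$ by
\[
\sum_{n\geq0}h_e(n)t^n=\prod_{j=1}^r(1-t^{e_j})^{-1}.
\]
The values $h_e(0),\dots,h_e(N)$ determine the entries of $e$ which are at most $N$. Let $K_e(B)\subseteq B$ be the ideal generated by all $I_{h_e(n)+1}(M_n)$ for $n\geq1$. It is generated by invariants, so its annihilator is a $U$-invariant ideal.

For a point $x\in\Spec B$, not necessarily closed, let $S_n(x)\subseteq P_n\otimes\kappa(x)$ be the span of the image of $M_n(B)$. Put $S(x):=\bigoplus_nS_n(x)$.

\begin{lemma}\label{lem:type}
Over an algebraic closure of $\kappa(x)$, the algebra $S(x)$ is a polynomial ring on finitely many homogeneous generators. So $\dim S_n(x)=h_e(n)$ for a unique type $e$, the \emph{type of $x$}.
\end{lemma}
\begin{proof}
Extend scalars to the algebraic closure. By Lemma \ref{lem:symbols}, $S(x)$ is a graded subalgebra of $P$ invariant under left translation. It is the directed union of its finitely generated invariant subalgebras $D$. Each $U\to\Spec D$ is dominant and equivariant, and orbits of a unipotent group on an affine variety are closed \cite{Ros61}. Hence $\Spec D=U/H_D$ and $D=P^{H_D}$ for a closed subgroup scheme $H_D$. If $H_D$ is minimal, then $D=S(x)$. Thus $S(x)$ is a finitely generated regular graded algebra whose degree zero part is the base field, and such an algebra is polynomial.
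\end{proof}

\begin{definition}\label{def:gs}
A point $x\in Y=\Spec B$ is \emph{graded stable} if $(P_n\otimes B)/BM_n(B)$ is free at $x$ for every $n$. Equivalently, $K_e(B)\cO_{Y,x}=0$, where $e$ is the type of $x$. The set of these points is $Y^{\gs}$.
\end{definition}

By \eqref{eq:local}, this notion is unchanged by inverting an invariant which does not vanish at $x$.

\begin{lemma}\label{lem:invariants}
Let $x\in Y^{\gs}$ and let $I\subseteq B$ be a $U$-invariant ideal with $x\notin\mathbb V(I)$. Then some element of $I\cap B^U$ does not vanish at $x$.
\end{lemma}
\begin{proof}
Let $e$ be the type of $x$ and put $K:=K_e(B)$. The invariant ideal $\Ann(K)$ does not vanish at $x$. By the Artin--Rees lemma, $\Ann(K)^m\cap K\subseteq\Ann(K)K=0$ for $m\gg0$. Replacing $I$ by $I\Ann(K)^m$, we may assume $I\cap K=0$.

Suppose that $I\cap B^U$ vanishes at $x$. Choose $f\in I\cap F_nB$ with $f(x)\neq0$ and $n$ minimal, so that $n\geq1$. Choose a minor \eqref{eq:minor} of size $h_e(n)$ with $\mu(x)\neq0$, and put
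\[
f':=\mu f-\sum_\gamma\langle\ell_\gamma,\sigma_n(f)\rangle c_\gamma.
\]
The coefficients $\langle\ell_\gamma,\sigma_n(f)\rangle$ lie in $I\cap B^U$. So $f'\in I$ and $f'(x)=\mu(x)f(x)\neq0$. By Lemma \ref{lem:cramer}(2), $\sigma_n(f')\in P_n\otimes(I\cap K)=0$. Hence $f'\in F_{n-1}B$, contradicting minimality.
\end{proof}

\subsubsection{Orbit coordinates}

Let $Y=\Spec B$ and let $G:=\{(u,y):uy=y\}\subseteq U\times Y$ be the stabiliser group scheme. For $f=(f_1,\dots,f_r)\in B^r$, consider
\[
\Phi_f:U\times Y\to\mathbb A^r\times Y,\qquad (u,y)\mapsto(f(uy),y),
\]
and the closed subscheme $G_f:=\{(u,y):f(uy)=f(y)\}$, which contains $G$. The source and target of $\Phi_f$ are flat over $Y$. So $\Phi_f$ is flat at $(u,y)$ if its fibre over $y$ is flat at $u$, by the fibrewise criterion \cite[11.3.10]{EGA}.

\begin{definition}
We call $f_1,\dots,f_r$ \emph{orbit coordinates} if $\Phi_f$ is faithfully flat and $B$ is the polynomial ring $B^U[f_1,\dots,f_r]$.
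\end{definition}

In this case $\Phi_f$ is identified with the action map $U\times Y\to Y\times_{\Spec B^U}Y$. Its base change along the diagonal is $G\to Y$, which is therefore flat. The map $Y\to\Spec B^U$ is a trivial $\mathbb A^r$-bundle, and by faithfully flat descent it is a geometric quotient after any base change. Orbit coordinates remain so after inverting an invariant.

\begin{lemma}\label{lem:slice}
If $\Phi_f$ is faithfully flat and $G_f=G$, then $f_1,\dots,f_r$ are orbit coordinates.
\end{lemma}
\begin{proof}
Let $c\in\mathbb A^r(T)$ and $y\in Y(T)$ for a scheme $T$. Locally in the fppf topology there is $u$ with $f(uy)=c$. If $u'$ is another choice, then $(u'u^{-1},uy)\in G_f=G$, so $u'y=uy$. Hence $uy$ descends to a point $\theta(c,y)\in Y(T)$. The morphism $\theta$ is $U$-invariant in $y$, and satisfies $f(\theta(c,y))=c$ and $\theta(f(y),y)=y$. It follows that $y\mapsto(f(y),\theta(0,y))$ is an isomorphism $Y\to\mathbb A^r\times\mathbb V(f)$ with inverse $\theta$. The invariant functions are exactly those pulled back along $\theta(0,-)$.
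\end{proof}

Suppose now that $\Bbbk$ has characteristic zero. Let $w_1>w_2>\cdots$ be the weights of $\lambda$ on $\fu$, and let $\fu_i$ be the sum of the weight spaces of weight at least $w_i$. For a subspace $\mathfrak v\subseteq\fu$, let $Q(\mathfrak v)$ be the cokernel of the infinitesimal action $\Omega_{Y/\Bbbk}\to\mathfrak v^*\otimes\cO_Y$. By \cite[Section 2]{Qia22a}, CDRS is equivalent to each $Q(\fu_i)$ being locally free of constant rank. We use it in this form.

\begin{lemma}\label{lem:exp}
In characteristic zero, the exponential map identifies $\Spec\Sym Q(\fu)\subseteq\fu\times Y$ with $G$. So $G$ is flat over $Y$ if and only if $Q(\fu)$ is locally free.
\end{lemma}
\begin{proof}
Let $T$ be affine, $y\in Y(T)$ and $\xi\in\fu\otimes\cO(T)$. With the appropriate sign convention, $g(\exp(t\xi)y)=\sum_jt^j(\xi^jg)(y)/j!$ for $g\in B\otimes\cO(T)$. If $(\xi g)(y)=0$ for all $g$, then all terms with $j\geq1$ vanish, and $\exp\xi$ fixes $y$. Conversely, if $\exp\xi$ fixes $y$, this polynomial in $t$ takes the same value at all integers, so its linear term vanishes. The condition that $(\xi g)(y)=0$ for all $g$ defines $\Spec\Sym Q(\fu)$.
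\end{proof}

\subsection{A flatness criterion for affine schemes}

That flat stabilisers lead to a quotient is due to \cite{Mod25,CM26}. The blow-up will use condition (3) below, which asks for only finitely many symbols.

\begin{theorem}\label{thm:criterion}
Let $A$ be a graded $U$-algebra, $Y=\Spec A$, and $z\in Z$ a closed point. The following are equivalent:
\begin{itemize}
\item[(1)] after shrinking around $z$, the stabiliser $G$ is flat over $Y$;
\item[(2)] $z\in Y^{\gs}$;
\item[(3)] for some type $e$, we have $K_e(A)\cO_{Y,z}=0$ and $\dim S_n(z)\geq h_e(n)$ for $1\leq n\leq\max e$;
\item[(4)] after shrinking around $z$, there are homogeneous orbit coordinates of positive degrees.
\end{itemize}
In (3), $e$ is necessarily the type of $z$. If $A$ has homogeneous orbit coordinates of positive degrees $e_1,\dots,e_r$, then every point of $Y$ is graded stable of type $\{e_1,\dots,e_r\}$. In characteristic zero $Q(\fu_i)$ is then locally free of rank $\dim\fu_i-\#\{j:e_j\geq w_i\}$.
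\end{theorem}
\begin{proof}
If $g\in F_nA$ is homogeneous, then $\sigma_n(g)$ vanishes at $z$ unless $\deg g=n$, by \eqref{eq:graded}. If $g\in A_n$, the value of $\sigma_n(g)$ at $z$ is the function $u\mapsto g(uz)$. Hence $S(z)$ is the coordinate ring of the closed orbit $Uz$. By Lemma \ref{lem:type} we can choose homogeneous $f_1,\dots,f_r\in A$ of positive degrees which restrict to an isomorphism $Uz\cong\mathbb A^r$.

The fibre of $\Phi_f$ over $z$ is the orbit map $U\to Uz$, so $\Phi_f$ is flat at $(1,z)$. Its non-flat locus is closed and $\lambda$-invariant, so after shrinking $\Phi_f$ is flat. Its image is then open, is $\lambda$-invariant and contains $(0,z)$. After shrinking again, $\Phi_f$ is faithfully flat.

For any homogeneous $f$ of positive degrees with $\Phi_f$ faithfully flat, the functions $u\mapsto f_j(uz')$ are algebraically independent for every $z'\in Z$. Therefore:
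\begin{itemize}
\item[$(*)$] the symbols of the monomials of degree $n$ in $f$ form a basis of a direct summand $N_n\subseteq P_n\otimes A_0$.
\end{itemize}
Consider an expression $\sum b_mf^m$ with $b_m\in A^U$ not all zero, and let $n$ be the largest degree of a monomial $f^m$ with $b_m\neq0$. By $(*)$, the sum lies in $F_nA$ and its symbol is a non-zero element of $A^UN_n$. In particular the monomials are independent over $A^U$.

$(1)\Rightarrow(4)$. The fibres of $G$ and $G_f$ over $z$ agree, because $f$ is an isomorphism on $Uz$. Let $\mathfrak k$ be the ideal of $G$ in $G_f$. Flatness of $G$ gives $\mathfrak k\otimes_A\kappa(z)=0$. By Nakayama's lemma, the support of $\mathfrak k$ misses $(1,z)$. This support is $\lambda$-invariant, so $\mathfrak k=0$ after shrinking. Now apply Lemma \ref{lem:slice}.

$(4)\Rightarrow(1)$ was noted after the definition of orbit coordinates.

$(4)\Rightarrow(2)$. Apply the discussion following $(*)$ to the given coordinates. It shows that $M_n(A)=A^UN_n$. So all points of $Y$ are graded stable, and their type is the multiset of degrees of the coordinates.

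$(2)\Rightarrow(3)$. Take the type of $z$.

$(3)\Rightarrow(4)$. The ideal $K_e(A)$ is homogeneous, so it is zero after shrinking. Let $e'$ be the type of $z$. Then $h_{e'}(n)\leq h_e(n)$ for all $n$, with equality for $n\leq\max e$. The equalities show that $e'$ is obtained from $e$ by adding entries larger than $\max e$, and the inequalities exclude such entries. So $e'=e$, and $N_n$ has rank $h_e(n)$. Thus $M_n(A)$ contains the free direct summand $A^UN_n$ of $P_n\otimes A^U$, of rank $h_e(n)$, while its minors of size $h_e(n)+1$ vanish. Hence $M_n(A)=A^UN_n$. Induction on $n$ gives $F_nA\subseteq A^U[f]$, which proves (4).

Finally, assume characteristic zero and let $f$ be homogeneous orbit coordinates of positive degrees $e_j$. The image of $\Omega_{A/\Bbbk}\to\fu_i^*\otimes A$ is generated by the images of the $\mathrm df_j$. Those with $e_j<w_i$ map to zero for degree reasons. At a closed point $z'\in Z$, the image of $\mathrm df_j$ in $\fu^*$ lies in the dual of the weight space of weight $e_j$. These $r$ vectors are independent, as the orbit map $U\to Uz'\cong\mathbb A^r$ is smooth. So the images in $\fu_i^*\otimes A$ of the $\mathrm df_j$ with $e_j\geq w_i$ are independent along $Z$. Their degeneracy locus is closed and $\lambda$-invariant, hence empty. This gives the claim about $Q(\fu_i)$.
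\end{proof}

\subsection{Quotients of projective schemes}

When we write $\hat U\curvearrowright(X,L)$, we assume that $L$ has been replaced by a very ample power for which $\Gamma:=H^0(X,L)$ generates every $H^0(X,L^m)$ with $m\geq1$. We shift degrees so that $\Gamma=\bigoplus_{n\geq0}\Gamma_n$ with $\Gamma_0\neq0$. Thus $\Gamma_0$ is the space of maximal weight, and it consists of $U$-invariants. We have
\[
\Xm=\bigcup_{s\in\Gamma_0}X_s,\qquad \Zm=\mathbb V(\Gamma_{>0}).
\]
Each $\cO(X_s)$ is a graded $U$-algebra, and the transition maps invert elements of degree zero. So there is an affine retraction $p:\Xm\to\Zm$, and the sets $(X_s)^{\gs}$ glue to the \emph{graded stable locus} $X^{\gs}\subseteq\Xm$.

\begin{condition}[Flat Stabilisers]\label{cond:FS}
The stabiliser group scheme of $U$ is flat over $\Xm$.
\end{condition}

By Theorem \ref{thm:criterion}, this is equivalent to $X^{\gs}=\Xm$. In characteristic zero, by the same theorem and Lemma \ref{lem:exp}, it is equivalent to CDRS on each connected component of $\Xm$. We also recover the known $\hat U$-theorem.

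\begin{theorem}[cf. \cite{BDHK18,Qia22a,Mod25,CM26}]\label{thm:Uhat}
Under Condition \ref{cond:FS}, $\Xm$ has a quasi-projective universal geometric quotient by $U$. The subset $\Xm\setminus U\Zm$ is open and has a projective universal geometric quotient by $\hat U$.
\end{theorem}
\begin{proof}
Put $\mathcal A:=p_*\cO_{\Xm}$. Locally on $\Zm$ there are orbit coordinates, and then $A^U\cong A/(f_1,\dots,f_r)$. So $\mathcal A^U$ is a graded algebra of finite type with degree zero part $\cO_{\Zm}$, and $\Xm\to\Spec_{\Zm}\mathcal A^U$ is a universal geometric quotient. The preimage of the zero section is $U\Zm$. The complement of the zero section has the universal geometric $\mathbb G_m$-quotient $\Proj_{\Zm}\mathcal A^U$. Both claims follow, since $\Zm$ is projective.
\end{proof}

\section{Blow-up}\label{sec:blowup}

From now on $\hat U\curvearrowright(X,L)$ is arbitrary.

\subsection{Examples with one grading weight}\label{sec:examples}

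Both examples are in characteristic zero, with grading weight $1$. In each, $X$ is a projective space, $\Xm=\Spec A$, the generic stabiliser is trivial and WUU fails.

\subsubsection{Binary quadratic forms}

Let $A=\Bbbk[x_1,x_2,x_3]$ with $\deg x_j=j$, and let $\mathbb G_a$ act by $\xi=x_1\partial_{x_2}+x_2\partial_{x_3}$. Here $\Zm$ is the origin, which is fixed. The Fitting ideal $(x_1,x_2)$ of $Q(\fu)$ has no part of degree zero, but its lowest degree part is spanned by the invariant $x_1$. After blowing up the origin, the attracting set is $\Spec\Bbbk[x_1,x_2/x_1,x_3/x_1]$. The action on it is free, because $\xi(x_2/x_1)=1$.

This suggests a general recipe. Let $d$ be the lowest degree occurring in the Fitting ideal $\mathrm{Fit}_0Q(\fu)$, and blow up the largest $U$-invariant ideal contained in $\mathrm{Fit}_0Q(\fu)+A_{>d}$. For $d=0$ this is the centre of \cite{Qia22a}. The next example shows that the recipe can fail for $d>0$.

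\subsubsection{Fitting ideals do not suffice}

Let $A=\Bbbk[a,b,x,y_0,y_1,y_2,y_3]$ with $\deg a=0$, $\deg b=3$, $\deg x=1$ and $\deg y_j=j+1$. Let $\mathbb G_a^2$ act by
\[
\xi_1=a\partial_x+y_0\partial_{y_1}+y_1\partial_{y_2}+y_2\partial_{y_3},\qquad \xi_2=b\partial_{y_3}.
\]
The Fitting ideal is $b\cdot(a,y_0,y_1)$, so $d=3$. Let $J$ be the largest invariant ideal in $ab\,\Bbbk[a]\oplus A_{>3}$. The attracting set of the blow-up is $\Spec A'$ with $A'=A[J/ab]$. We have $A'_0=\Bbbk[a]$ and $A'_1=J_4/ab$.

Let $g\in J_4$. Then $\xi_1^2g\in J_2=0$. The derivation $\xi_1$ preserves the polynomial degrees in $(a,x)$, in $b$ and in the $y_j$. So $\xi_1^2$ kills the components $c_0y_3$ and $c_1ay_3+c_2xy_2$ of $g$ separately, where $c_j\in\Bbbk$. Their images are $c_0y_1$ and $(c_1+2c_2)ay_1+c_2xy_0$, so $c_0=c_1=c_2=0$. Hence $\xi_2A'_1\subseteq a\Bbbk[a]$, and $\xi_2$ stabilises the point $a=0$ of $\Spec A'_0$.

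The trouble is that $y_3$, which gives the minor $ab$, is not affine-linear along orbits. Minors of symbols avoid this.

\subsection{Centre of the blow-up}

Let $A=\cO(X_s)$ with $s\in\Gamma_0$. Define homogeneous ideals of $A^U$ by
\begin{equation}\label{eq:F}
\fF^e:=\big(A^U\cap\Ann K_e(A)\big)\cdot\prod_{n=1}^{\max e}I_{h_e(n)}(M_n),\qquad \fF:=\sum_e\fF^e,
\end{equation}
where $e$ runs over all types. Fix $d\geq0$ and let $\fF_d$ be the part of $\fF$ of degree $d$. It is an $A_0$-module, so we can define ideals of $A$ by
\begin{equation}\label{eq:J}
I:=\fF_d\oplus A_{>d},\qquad J:=\ker\big(A\xrightarrow{\ \rho\ }P\otimes A\to P\otimes(A/I)\big).
\end{equation}
Then $J$ is the largest $U$-invariant ideal contained in $I$. It is homogeneous, with $J_{<d}=0$ and $J_d=\fF_d$. It cuts out the scheme theoretic image of $U\times\mathbb V(I)\to\Spec A$, and $\mathbb V(I)$ is supported in $\Zm$.

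All of this commutes with inverting elements of $A_0$; for the annihilator, note that $K_e(A)$ is finitely generated. So the ideals $J$ define a closed subscheme of $\Xm$. Let $C_d\subseteq X$ be its scheme theoretic closure, with ideal sheaf $\mathcal J$. Let
\[
\pi:\tilde X\to X
\]
be the blow-up along $C_d$, with exceptional divisor $E$. Let $X_d\subseteq\Xm$ be the non-vanishing locus of $\fF_d$.

The space $\fF_d$ is spanned by the non-zero products of degree $d$ of the form
\begin{equation}\label{eq:a}
a=b\,\mu_1\cdots\mu_{\max e}.
\end{equation}
Here $e$ is a type, $b\in A^U\cap\Ann K_e(A)$ is homogeneous, and $\mu_n$ is a minor \eqref{eq:minor} of size $h_e(n)$ formed from homogeneous elements of $F_nA$. The following lemma is the main step.

\begin{lemma}\label{lem:chart}
For $a$ as in \eqref{eq:a}, the affine blow-up algebra $\tilde A:=A[J/a]\subseteq A_a$ is a graded $U$-algebra. The stabiliser is flat over $\Spec\tilde A$, and every point of $\Spec\tilde A$ is graded stable of type $e$.
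\end{lemma}
\begin{proof}
The element $a$ is invariant of degree $d$, and $J$ is a $\hat U$-invariant ideal contained in $A_{\geq d}$. So $\tilde A$ is a graded $U$-algebra. It suffices to check condition (3) of Theorem \ref{thm:criterion} at every closed point $z\in\Spec\tilde A_0$.

The element $b$ is invertible in $A_a$ and kills $K_e(A)$, so $K_e(A_a)=0$ by \eqref{eq:local}. Since $\tilde A\subseteq A_a$ and $M_n(\tilde A)\subseteq M_n(A_a)$, we get $K_e(\tilde A)=0$.

Fix $1\leq n\leq\max e$ and put $h:=h_e(n)$. Let $\ell_1,\dots,\ell_h$ and $c_1,\dots,c_h$ be attached to $\mu_n$ as in Lemma \ref{lem:cramer}. Put
\[
b_\gamma:=b\cdot\prod_{m\neq n}\mu_m\cdot c_\gamma\in F_nA .
\]
Since $\deg c_\gamma=\deg\mu_n+n$, the element $b_\gamma$ has degree $d+n$. Consider the component of $\rho(b_\gamma)$ in $P_j\otimes A$.
\begin{itemize}
\item For $j>n$ it is zero, because $b_\gamma\in F_nA$.
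\item For $j=n$ it lies in $P_n\otimes\fF^e_d$, by Lemma \ref{lem:cramer}(1).
\item For $j<n$ it lies in $P_j\otimes A_{d+n-j}\subseteq P_j\otimes A_{>d}$, by \eqref{eq:graded}.
\end{itemize}
Hence $\rho(b_\gamma)\in P\otimes I$, that is, $b_\gamma\in J$. So $b_\gamma/a\in\tilde A_n$, and Lemma \ref{lem:cramer}(1) gives
\[
\langle\ell_\alpha,\sigma_n(b_\gamma/a)\rangle=\delta_{\alpha\gamma},\qquad 1\leq\alpha,\gamma\leq h.
\]
Therefore $\dim S_n(z)\geq h$.
\end{proof}

Next we check that these charts cover exactly the attracting set of $\tilde X$.

\begin{lemma}\label{lem:ample}
Assume $X_d\neq\emptyset$. For $l\gg0$ the line bundle $\pi^*L^l(-E)$ is ample. If $\tilde L$ is a sufficiently high power of it, then $\tilde X^0_{\min}$ is the union of the charts $\Spec\cO(X_s)[J/a]$, for $s\in\Gamma_0$ and $a$ as in \eqref{eq:a}.
\end{lemma}
\begin{proof}
Choose $l_0\geq1$ such that $W:=H^0(X,\mathcal JL^{l_0})$ generates $\mathcal JL^{l_0}$. Let $l=l_0+c$ with $c>d$. Then $\tilde X$ is a closed subscheme of $\mathbb P(\Gamma^*)\times\mathbb P(W^*)$, and $\cO(c,1)$ restricts to $\pi^*L^l(-E)$. For $m\gg0$, the sections of the $m$th power of this bundle are spanned by products of $cm$ homogeneous elements of $\Gamma$ and $m$ homogeneous elements of $W$. All these factors have non-negative degree.

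As $J_{<d}=0$, the elements of $W_{<d}$ restrict to zero on $\Xm$. So $\Gamma_0^qW_{<d}=0$ for some $q$. Take $m\geq q$. A non-zero product of degree at most $md$ has at least $(c-d)m\geq q$ factors from $\Gamma_0$, so it has none from $W_{<d}$. It therefore lies in $\Gamma_0^{cm}W_d^m$.

On $X_s$, the space $W/s^{l_0}$ generates $J$, so $W_d/s^{l_0}$ generates the $A_0$-module $J_d=\fF_d$. Since $X_d\neq\emptyset$, the space $\Gamma_0^{cm}W_d^m$ is non-zero. It is thus the space of sections of lowest degree. Its non-vanishing locus is the open subset of $\pi^{-1}(\Xm)$ where $\fF_d$ generates $\cO(-E)$, which is the stated union.
\end{proof}

\subsection{The graded stable locus}

\begin{proposition}\label{prop:locus}
For any $\hat U\curvearrowright(X,L)$:
\begin{itemize}
\item[(1)] $X^{\gs}=\bigcup_{d\geq0}X_d$, so $X^{\gs}$ is open and $\hat U$-invariant;
\item[(2)] $X^{\gs}$ contains every generic point of $\Xm$ at which $X$ is reduced;
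\item[(3)] $X_0=p^{-1}(\Zm\cap X^{\gs})$;
\item[(4)] $X_d=X^{\gs}\setminus U\Zm$ for all sufficiently divisible $d>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Work in a chart $X_s=\Spec A$.

(1) If $x\in X_d$, then $a(x)\neq0$ for some $a$ as in \eqref{eq:a}. Since $A_a=\tilde A_a$, Lemma \ref{lem:chart} and \eqref{eq:local} give $x\in X^{\gs}$. Conversely, let $x\in X^{\gs}$ have type $e$. By definition, neither the ideals $I_{h_e(n)}(M_n)$ nor $\Ann K_e(A)$ vanish at $x$. By Lemma \ref{lem:invariants}, $A^U\cap\Ann K_e(A)$ does not vanish at $x$ either. So some homogeneous element of $\fF^e$ is non-zero at $x$.

(2) The local ring at such a point is a field, so all modules over it are free.

(3) This follows from (1), since functions of positive degree vanish on $\Zm$.

(4) Invariants of positive degree vanish on $U\Zm$, so $X_d\subseteq X^{\gs}\setminus U\Zm$ for $d>0$. We claim that each closed point $x\in X^{\gs}\setminus U\Zm$ lies in some $X_d$ with $d>0$. By (1) we may assume $x\in X_0$. Then $p(x)\in X^{\gs}$, so there are orbit coordinates after shrinking around $p(x)$, and invariants then separate orbits. The points $x$ and $p(x)$ lie in different orbits and agree on $A_0$. Clearing denominators, we find a homogeneous element of $A^U$ of positive degree which is non-zero at $x$. Multiplying it by $\fF_0$ proves the claim.

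Thus the constructible set $X^{\gs}\setminus U\Zm$ equals $\bigcup_{d>0}X_d$. Since $X$ is Noetherian and $X_d\subseteq X_{md}$ for $m\geq1$, this proves (4).
\end{proof}

\subsection{Statement and proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a projective scheme over an algebraically closed field of any characteristic, with $\hat U\curvearrowright(X,L)$.
\begin{itemize}
\item[(1)] Let $d\geq0$ be such that $X_d\neq\emptyset$. Let $\pi:\tilde X\to X$ be the blow-up along $C_d$, with the line bundle $\tilde L$ of Lemma \ref{lem:ample}. Then $\hat U\curvearrowright(\tilde X,\tilde L)$ satisfies Condition \ref{cond:FS}, and $\pi$ restricts to an isomorphism $\tilde X^0_{\min}\setminus E\cong X_d$. In characteristic zero every $Q(\fu_i)$ is locally free on $\tilde X^0_{\min}$.
\item[(2)] Such a $d$ exists if and only if $X^{\gs}\neq\emptyset$. This is always so if $X$ is a variety, or more generally if $\Xm$ is reduced at one of its generic points. If $X^{\gs}\not\subseteq U\Zm$, then every sufficiently divisible $d>0$ can be used, and
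\[
\big(\tilde X^0_{\min}\setminus U\tilde Z_{\min}\big)\setminus E\ \cong\ X^{\gs}\setminus U\Zm .
\]
\item[(3)] The centre $C_d$ is supported in the closure of $U\Zm$. If the linear action extends to a linear algebraic group $H=U\rtimes R$ with $\lambda$ central in $R$, then $C_d$ is $H$-invariant and $H$ acts linearly on $(\tilde X,\tilde L)$.
\item[(4)] Conversely, let $\pi':X'\to X$ be the blow-up along any $\hat U$-invariant closed subscheme, with exceptional divisor $E'$. Let $L'=\pi'^*L^i(-jE')$ be ample, with $i,j\geq1$. If $\hat U\curvearrowright(X',L')$ satisfies Condition \ref{cond:FS}, then, regarding $X'\setminus E'$ as an open subset of $X$,
\[
\big(X'^0_{\min}\setminus E'\big)\cap\Xm\subseteq X^{\gs},\qquad
\big(X'^0_{\min}\setminus(UZ'_{\min}\cup E')\big)\cap\Xm\subseteq X^{\gs}\setminus U\Zm .
\]
\end{itemize}
\end{theorem}
\begin{proof}
(1) Flatness follows from Lemmas \ref{lem:ample} and \ref{lem:chart}. The statement about $Q(\fu_i)$ follows from Theorem \ref{thm:criterion}. On the chart $\Spec\tilde A$, the divisor $E$ is cut out by $a$, and its complement is $\Spec A_a$. These complements cover $X_d$.

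(2) If $d>0$, then $a\in\tilde A$ is an invariant of positive degree, so it vanishes on $U\tilde Z_{\min}$. Hence $U\tilde Z_{\min}\subseteq E$. Everything now follows from (1) and Proposition \ref{prop:locus}.

(3) The support was described after \eqref{eq:J}. An element of $R(\Bbbk)$ permutes the charts $X_s$ and acts on $P$, preserving the gradings and the co-action. The ideals \eqref{eq:F} and \eqref{eq:J} depend only on these data and on $d$. So $C_d$ is invariant under $H(\Bbbk)$, and hence under the smooth group $H$.

(4) Let $x\in(X'^0_{\min}\setminus E')\cap X_s$ with $s\in\Gamma_0$. Choose a section $\tau$ of $L'$ of maximal weight with $\tau(x)\neq0$. It is $U$-invariant. Put $B:=\cO(X'_\tau)$. By Theorem \ref{thm:criterion}, every point of $\Spec B$ is graded stable.

Let $\mathcal J'$ be the ideal of the centre. For $m\gg0$ we have $\pi'_*\cO(-jmE')=\mathcal J'^{jm}$. So $\tau^m$ comes from a $U$-invariant section $\tau'$ of $L^{im}$ vanishing on the centre, and $X_{\tau'}=X'_\tau\setminus E'$. With $A=\cO(X_s)$ and $a=\tau'/s^{im}\in A^U$, the set $\Spec A_a=X_{\tau'}\cap X_s$ is a $U$-invariant open neighbourhood of $x$ in $\Spec B$. Apply Lemma \ref{lem:invariants} to the radical ideal of its complement. We obtain $b\in B^U$ with $x\in\Spec B_b\subseteq\Spec A_a$. Then $B_b=(A_a)_b$, and \eqref{eq:local} shows that $x\in X^{\gs}$.

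For the second inclusion, suppose that $x=uz$ with $z\in\Zm$. Then $z$ is a $\lambda$-fixed point of the $U$-invariant set $X'^0_{\min}\setminus E'$. So $z\in Z'_{\min}$ and $x\in UZ'_{\min}$.
\end{proof}

\begin{corollary}\label{cor:quotient}
Let $\hat U$ act linearly on a projective variety $X$, or on a projective scheme with $X^{\gs}\neq\emptyset$. Then there is one equivariant blow-up $\tilde X\to X$ with $\tilde X^0_{\min}\neq\emptyset$ such that:
\begin{itemize}
\item $\tilde X^0_{\min}$ has a quasi-projective universal geometric quotient by $U$;
\item $\tilde X^0_{\min}\setminus U\tilde Z_{\min}$ has a projective universal geometric quotient by $\hat U$.
\end{itemize}
If $X^{\gs}\not\subseteq U\Zm$, the second quotient can be taken to contain a geometric quotient $(X^{\gs}\setminus U\Zm)/\hat U$ as a dense open subscheme.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:Uhat}. Density holds because $E$ is a Cartier divisor.
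\end{proof}

\begin{corollary}\label{cor:iff}
For a projective scheme $X$ with $\hat U\curvearrowright(X,L)$, the following are equivalent:
\begin{itemize}
\item[(1)] some equivariant blow-up $(X',L')$ as in Theorem \ref{thm:main}(4) satisfies Condition \ref{cond:FS}, and the image of $X'^0_{\min}$ meets $\Xm$;
\item[(2)] $X^{\gs}\neq\emptyset$.
\end{itemize}
In characteristic zero they are also equivalent to:
\begin{itemize}
\item[(3)] all $Q(\fu_i)$ are locally free on some non-empty open subset of $\Xm$.
\end{itemize}
\end{corollary}
\begin{proof}
A non-empty open subset of $X'$ is not contained in $E'$. So the equivalence of (1) and (2) follows from Theorem \ref{thm:main}. For (3), use Proposition \ref{prop:char0} below.
\end{proof}

\begin{corollary}\label{cor:smooth}
Assume characteristic zero, let $X$ be a smooth projective variety, and let $H$ be as in Theorem \ref{thm:main}(3). There is a sequence of blow-ups $X'\to X$, along smooth $H$-invariant centres lying over the closure of $U\Zm$, such that $X'$ satisfies CDRS. The projective quotient $(X'^0_{\min}\setminus UZ'_{\min})/\hat U$ has at worst finite quotient singularities.
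\end{corollary}
\begin{proof}
Take $\tilde X$ from Theorem \ref{thm:main}(1). Functorial principalisation \cite[Chapter 3]{Kol07} gives a sequence $X'\to X$ of blow-ups along smooth $H$-invariant centres over $C_d$ which makes $\mathcal J$ invertible. The variety $X'$ has an ample linearisation, and there is an equivariant birational morphism $\psi:X'\to\tilde X$.

On a projective variety, $\Zm$ is the closure of the set of limits $\lim_{t\to0}\lambda(t)x$ of general points, and $\Xm$ consists of all points with limit in $\Zm$. Hence $\psi(X'^0_{\min})\subseteq\tilde X^0_{\min}$. For $x\in X'^0_{\min}$ we have $\mathrm{Stab}_U(x)\subseteq\mathrm{Stab}_U(\psi(x))$, and the larger group has the generic dimension. By upper semicontinuity, so does the smaller. Thus $Q(\fu)$ has constant fibre dimension on the reduced scheme $X'^0_{\min}$ and is locally free. Lemma \ref{lem:exp} and Theorem \ref{thm:criterion} give CDRS.

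The smooth variety $X'^0_{\min}$ is locally a trivial affine space bundle over $X'^0_{\min}/U$, so this quotient is smooth. The group $\mathbb G_m$ acts on it with finite stabilisers away from the zero section, which gives the last claim.
\end{proof}

This corollary makes no assertion about the particular sequence of centres proposed in \cite{BDHK16}.

\begin{remark}
The condition WUU of \cite{Qia22a} provides a point of $\Zm$ at which $Q(\fu)$ is free. By Lemma \ref{lem:exp} and Theorem \ref{thm:criterion} this point is graded stable, so one can take $d=0$. For a variety, $C_0$ then has the same support as the centre in \cite{Qia22a}.

If $X$ is reducible, the ranks of the $Q(\fu_i)$ may differ between connected components of $\tilde X^0_{\min}$. To make them constant, replace $\fF$ by a single $\fF^e$, where $e$ is the type of a graded stable point. The proofs of Lemmas \ref{lem:chart} and \ref{lem:ample} are unchanged, and the ranks are then determined by $e$.
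\end{remark}

\begin{remark}
The restrictions in Theorem \ref{thm:main} do occur, already in characteristic zero. Let $X=\mathbb P^1\times\Spec\Bbbk[\epsilon]/(\epsilon^2)$ with $\xi=\epsilon\partial_y$, $\deg y=1$ and $\deg\epsilon=0$. Then $Q(\fu)$ is nowhere free, so no blow-up helps. For binary quadratic forms, $A^U=\Bbbk[x_1,x_2^2-2x_1x_3]$ does not separate the free orbits through $(0,c,0)$ and $(0,-c,0)$ for $c\neq0$. By Proposition \ref{prop:char0}, $X^{\gs}=\{x_1\neq0\}$, which is smaller than the locus of trivial stabilisers.
\end{remark}

\subsection{Appendix: graded stability in characteristic zero}

Here we describe $X^{\gs}$ without symbols.

\begin{proposition}\label{prop:char0}
Assume characteristic zero, and let $A=\cO(X_s)$ with $s\in\Gamma_0$. A point $x\in X_s$ is graded stable if and only if:
\begin{itemize}
\item[(a)] every $Q(\fu_i)$ is free at $x$; and
\item[(b)] $A_a$ has orbit coordinates for some $a\in A^U$ with $a(x)\neq0$.
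\end{itemize}
If $x$ is a generic point of $X_s$, then (a) implies (b).
\end{proposition}
\begin{proof}
A graded stable point lies in some $\Spec A_a=\Spec\tilde A_a$, by Proposition \ref{prop:locus}(1). Lemma \ref{lem:chart} and Theorem \ref{thm:criterion} then give (a), and they give (b) after a further invariant is inverted.

Conversely, assume (a) and (b). Write $B=A_a=B^U[f]$ and $O=\cO_{X,x}$. Let $C\subseteq P\otimes O$ be the $O$-span of $\rho(B)$.

\emph{Step 1: $C\cap(P_{\leq n}\otimes O)$ is spanned by $\rho(F_nB)$.} It suffices to prove this with $B$ in place of $O$. An element of the $B$-span of $\rho(B)$ can be written as $c(u,y)=\sum_mg_m(uy)f^m(y)$, with $g_m\in B$ and $f^m$ running over monomials. Suppose that $c$ has degree at most $n$ in $u$. The space $P_{\leq n}$ is invariant under translations, so
\[
c(uv^{-1},vy)=\sum_mg_m(uy)f^m(vy)
\]
also has degree at most $n$ in $u$. The functions $f^m(vy)\in P\otimes B$ are independent over $B$, because $\Phi_f$ is faithfully flat. Hence each $g_m$ lies in $F_nB$.

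\emph{Step 2: equations for $C$.} By (a), $\fh:=\mathrm{Hom}_O(Q(\fu)_x,O)$ is a direct summand of $\fu\otimes O$. It is the Lie algebra of the stabiliser $G_O$, and $G_O=\exp\fh$ by Lemma \ref{lem:exp}. The map $\Phi_f:U_O\to\mathbb A^r_O$ is faithfully flat, and two points have the same image exactly when they differ by right multiplication by $G_O$. By descent, $C$ is the ring of right $G_O$-invariant functions, that is, of functions killed by the left invariant vector fields in $\fh$.

Let $\mathcal D$ be the enveloping algebra of $\fu\otimes O$. The pairing $(D,g)\mapsto(Dg)(1)$ identifies $P_n\otimes O$ with the dual of the weight $n$ part of $\mathcal D$. Under this pairing, $C$ is the annihilator of $\mathcal D\fh$.

\emph{Step 3: leading terms.} By (a), $\fh_i:=\fh\cap(\fu_i\otimes O)=\mathrm{Hom}_O(Q(\fu_i)_x,O)$ is a direct summand whose reduction is $\mathrm{Stab}_{\fu_i}(x)$. So $\fh_i/\fh_{i-1}\to(\fu_i/\fu_{i-1})\otimes O$, where $\fu_0=0$, is a map of free modules which is injective modulo the maximal ideal. It is therefore split. Hence $\fu\otimes O$ has a basis $\xi_1,\dots,\xi_r,\zeta_1,\dots,\zeta_k$ such that the $\zeta_j$ are a basis of $\fh$ and each $\fu_i\otimes O$ is spanned by part of the basis. Give weight $w_i$ to the basis elements in $\fu_i\otimes O$ but not in $\fu_{i-1}\otimes O$.

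By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials $\xi^\alpha\zeta^\beta$ are a basis of $\mathcal D$. Those with $\beta\neq0$ span $\mathcal D\fh$, and those of weight greater than $n$ span $\mathcal D_{>n}$. So there is a dual basis $p_{\alpha\beta}$ of $P\otimes O$ whose elements of weight at most $n$ are a basis of $P_{\leq n}\otimes O$, and $C$ is spanned by the $p_{\alpha0}$. By Step 1, the $O$-span of $M_n(B)$ is spanned by the degree $n$ components of the $p_{\alpha0}$ of weight $n$. These are part of a basis of $P_n\otimes O$. Thus $x$ is graded stable.

\emph{Generic points.} Let $x$ be a generic point satisfying (a). It is graded stable for $A_{\mathrm{red}}$. By the first part and Lemma \ref{lem:invariants}, there is $\bar a\in(A_{\mathrm{red}})^U$ with $\bar a(x)\neq0$ such that $(A_{\mathrm{red}})_{\bar a}$ has orbit coordinates and the sheaf $Q(\fu)$ of $\Spec A$ is locally free where $\bar a\neq0$. Lift $\bar a$ to $a_0\in A$. Then $B:=A_{a_0}$ is the ring of an invariant open subscheme, so it is a $U$-algebra. Lift the orbit coordinates to $f\in B^r$.

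The map $\Phi_f$ is faithfully flat by the fibrewise criterion. The schemes $G\subseteq G_f$ have the same fibres and $G$ is flat, so $G=G_f$ by Nakayama's lemma. By Lemma \ref{lem:slice}, the $f_j$ are orbit coordinates for $B$.

It remains to replace $a_0$ by an invariant. The map $B^U\cong B/(f)\to B_{\mathrm{red}}/(f)\cong(B_{\mathrm{red}})^U$ is surjective. So $a_0+\nu/a_0^j\in B^U$ for some $j$ and some nilpotent $\nu\in A$. By the binomial theorem, a high power of this invariant is the image of an element $b\in A$ which is congruent to a power of $a_0$ modulo nilpotents. Then $B=A_b$. The element $\rho(b)-1\otimes b$ is nilpotent, and it is killed by a power of $1\otimes b$. The binomial theorem now gives $\rho(b^N)=1\otimes b^N$ for $N\gg0$. So (b) holds with $a=b^N$.
\end{proof}

\end{document}
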